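\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,geometry,enumitem,booktabs,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\nb}{\bar n}

\begin{document}
\title{Consensus times for monotone aggregation dynamics\\ with many opinions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Each of $N$ agents holds an opinion, and any number of opinions may be
present. At every step a random agent samples $r$ agents and revises its
opinion by a fixed, possibly randomised, rule that is monotone and treats
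all opinions alike. We determine the expected consensus time of every
such rule, from every initial state, up to constants that depend only on
the rule.

Two invariants of the rule decide the answer. One is the least size $m$
of a coalition that can overrule the default choice. The other is whether
that default is ever a sampled agent. For a non-dictatorial rule the
worst case is $\Theta\bigl(N^{2-1/m}/(\log N)^{1-1/m}\bigr)$ if it is,
and $\Theta\bigl(N^{m}/(\log N)^{m-1}\bigr)$ if it is not. With boundedly
many opinions both become $\Theta(N\log N)$. The case $m=2$ contains
asynchronous $3$-Majority and $2$-Choices. We also show that among rules
that use only the samples the dictator is exactly the slowest, from every
initial state, and that without full symmetry between opinions a monotone
rule can take exponential time.
\end{abstract}

\noindent\textbf{MSC 2020.} 60J10, 60K35, 91B14, 91D30, 68W15.

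\smallskip
\noindent\textbf{Keywords.} consensus time, social choice function,
$3$-Majority, $2$-Choices, voter model, Poincar\'e inequality.

\section{Introduction}

\subsection{Model and Main Results}

Mossel \cite{M26} classified the consensus times of all monotone rules on
two opinions, by reducing the dynamics to a birth-death chain. With more
opinions that reduction is lost, and consensus times have been found one
rule at a time, in general up to logarithmic factors. We give a
classification for arbitrarily many opinions.

\paragraph{The dynamics.}
Opinions are positive integers, and $I=\{0,1,\dots,r\}$. A \emph{pure
rule} is a map $f:\mathbb N^I\to\mathbb N$ with two properties.
\begin{itemize}[itemsep=0pt]
\item It is \emph{neutral}: $f(\pi y_0,\dots,\pi y_r)=\pi f(y)$ for every
permutation $\pi$ of $\mathbb N$.
\item It is \emph{monotone}: if $f(y)=a$, then changing some entries of
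$y$ to $a$ leaves the value equal to $a$.
\end{itemize}
Neutrality forces $f(y)$ to be one of the entries of $y$, since otherwise
it could be exchanged with another absent opinion. In particular there
are finitely many pure rules for each $r$. A \emph{rule} is a random pure
rule $F$ with a fixed law. One step of the dynamics on
$(X_1,\dots,X_N)$ is as follows.
\begin{enumerate}[label=(\arabic*),itemsep=0pt]
\item Choose agents $V_0,\dots,V_r$ independently and uniformly.
\item Take an independent copy of $F$.
\item Replace $X_{V_0}$ by $F(X_{V_0},\dots,X_{V_r})$.
\end{enumerate}
Thus coordinate $0$ is the agent's own opinion, which the rule may use or
ignore. Let $T$ be the number of steps until only one opinion remains.

\paragraph{Notation.}
When the entries of $y$ are all distinct, $f(y)=y_d$ for a coordinate
$d=d(f)$ that does not depend on $y$. We call it the \emph{default} of
$f$. A set $B\subseteq I\setminus\{d\}$ \emph{overrules} the default if
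$f(y)=a$ whenever $y$ equals $a$ exactly on $B$ and its other entries are
distinct. Let $m(f)\ge2$ be the least size of such a set, with
$m(f)=\infty$ if there is none. The latter happens exactly for the
\emph{dictators} $f(y)=y_d$ (Lemma~\ref{lem:structure}). The two
invariants of a rule are
\[
m=\min\{m(f):\Pp(F=f)>0\},\qquad \nu=\Pp\bigl(d(F)\ne0\bigr).
\]
Let $n_a$ be the number of agents with opinion $a$, and let
$H_n=\sum_{i=1}^n1/i$. We write $u\asymp v$ if $u/v$ lies between two
positive constants that depend only on the law of $F$.

\begin{theorem}[Main result]\label{thm:main}
Let $F$ be a rule and $N\ge2$. Label the opinions so that the initial
counts satisfy $N>n_1\ge n_2\ge\dots\ge0$. There are three regimes.

\emph{(i) Sampled default: $m<\infty$ and $\nu>0$.} Put
$L=(N/\log N)^{1/m}$ and
\[
\kappa=\min\Bigl\{\frac N{n_1},\,L\Bigr\},\qquad
\ell_j=\log\min\Bigl\{\frac{n_1}{n_1-n_j},\,\frac L\kappa\Bigr\},
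\]
where $n_1/0=\infty$. Then
\begin{equation}\label{eq:main}
\E[T]\;\asymp\;N\Bigl(\kappa^{m-1}
+\sum_{2\le j\le2\kappa}j^{m-2}\ell_j+\log(N-n_1)\Bigr).
\end{equation}

\emph{(ii) Own default: $m<\infty$ and $\nu=0$.} Formula~\eqref{eq:main}
holds with $L=N/\log N$.

\emph{(iii) Dictator: $m=\infty$.} If $\nu=0$ no opinion ever changes.
Otherwise
\[
\E[T]=\frac N\nu\sum_a(N-n_a)\bigl(H_N-H_{N-n_a}\bigr).
\]
\end{theorem}

\begin{corollary}[Worst case]\label{cor:worst}
In regimes (i) and (ii), for all $2\le k\le N$, the maximum of $\E[T]$
over initial states with at most $k$ opinions is
\[
\asymp\;N\,\min(k,L)^{m-1}\,\log\frac{eL}{\min(k,L)} .
\]
\end{corollary}

So for a fixed number of opinions there is a dichotomy: dictators with
$\nu>0$ take order $N^2$ steps in the worst case, and all non-dictators
take order $N\log N$. As the number of opinions grows, the non-dictators
split into two infinite hierarchies. Table~\ref{tab:examples} shows that
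every level occurs.

\begin{table}[ht]
\centering\small
\begin{tabular}{@{}llll@{}}
\toprule
rule & $m$ & $\nu$ & worst case over all states\\
\midrule
$3$-Majority: $y_1$, unless $y_2=y_3$ & $2$ & $1$ & $N^{3/2}/\sqrt{\log N}$\\
$y_1$, unless $y_2=\dots=y_{q+1}$ & $q$ & $1$ & $N^{2-1/q}/(\log N)^{1-1/q}$\\
$2$-Choices: $y_0$, unless $y_1=y_2$ & $2$ & $0$ & $N^2/\log N$\\
$q$-voter: $y_0$, unless $y_1=\dots=y_q$ & $q$ & $0$ & $N^q/(\log N)^{q-1}$\\
voter model: $y_1$ & $\infty$ & $1$ & $N^2$\\
\bottomrule
\end{tabular}
\caption{Examples, with $q\ge2$. When the stated entries agree, their
common value is chosen. Plurality of any $r\ge3$ samples, with ties going
to the opinion sampled first, has the same invariants as $3$-Majority.}
\label{tab:examples}
\end{table}

The three terms of~\eqref{eq:main} are the times needed for the leading
opinion to grow, for its near-ties to be broken, and for the last
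dissenters to be converted. The middle term depends on more than $n_1$.
For example, take $3$-Majority with $k$ opinions, where
$\log N\le k\le N^{1/3}$. Equal shares need order $Nk\log N$ steps, while
shares proportional to $1,2,\dots,k$ need order $Nk$.

Three further results complete the picture. Theorem~\ref{thm:winner}
gives a lead that guarantees victory under every non-dictator.
Theorem~\ref{thm:slowest} shows that no rule that ignores coordinate $0$
is slower than the voter model, for any $r$ and any initial state.
Proposition~\ref{prop:plane} shows that the classification fails if
neutrality is weakened to symmetry under a transitive group.

All results concern asynchronous updates on the complete graph. They
complement those of \cite{M26}, which also cover non-neutral rules on two
opinions.

\subsection{AI Use}
This paper, including its proofs, was written by Claude, an AI system.
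The proofs have not been refereed or machine-checked.

\subsection{Proof ideas}
Let $g_a$ be the probability that the rule outputs $a$ when the shares
are $p=n/N$, and call $\varphi_a=g_a/p_a$ the \emph{fitness} of $a$. Fix
two opinions and reveal everything about the inputs except which of these
two occupies each of their positions. What remains of the rule is an
intersecting family of sets. The Poincar\'e inequality for that family
shows that the more popular opinion is at least as fit. For a leading
opinion $a$, a count of repeated entries sharpens this to
\[
\varphi_a-\varphi_b\asymp p_a^{m-2}(p_a-p_b),
\]
uniformly in the number of opinions. This and bounds on the jump rates
are all that we use about the rule.

While every share is below order $1/L$, progress comes from a large
deviation of a single opinion. A product supermartingale shows that this
deviation occurs at least as soon as it would for independent driftless
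birth-death chains. The comparison gives the correct power of $\log N$.

Above that scale we run a clock at speed $(\max_ap_a)^{m-1}$. On this
clock the ratio $n_b/(\max_an_a-n_b)$ decays exponentially unless $b$ is
nearly tied with the leader. Near-ties are broken by a second moment
argument, which gains a factor $\sqrt{\log J}$ when $J$ opinions are
tied. While $J$ opinions remain close to the lead, one unit of this clock
costs at least order $NJ^{m-1}$ steps. Integrating this cost produces the
sum in~\eqref{eq:main}.

\subsection{Related work}
The closest work on general rules is \cite{M26}, which was prompted by
the infinite-population result of Heller and Arigapudi \cite{HA}. We take
from \cite{M26} the model and the use of the Poincar\'e inequality to
prove instability. The S-shape that this inequality forces goes back to
Moore and Shannon \cite{MS56}. Other general classes of two-opinion rules
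are treated by Schoenebeck and Yu \cite{SY18} and by Becker and
Panagiotou \cite{BP26}, who list more opinions among their open
directions. Our notion of monotonicity is that of Kalai and Mossel
\cite{KM15}.

The closest work on many opinions is that of Cooper, Mallmann-Trenn,
Radzik, Shimizu and Shiraga \cite{CMRSS25}. They show that asynchronous
$3$-Majority has worst-case consensus time $\min(kN,N^{3/2})$ up to
logarithmic factors, with high probability. For unrestricted $k$ their
bounds are $\Omega(N^{3/2}/\sqrt{\log N})$ and $O((N\log N)^{3/2})$, and
Corollary~\ref{cor:worst} shows that the former is the order of the
expectation. They also prove a lower bound $\Omega(kN)$ for $2$-Choices
when $k\ll N/\log N$. We follow them in using Freedman's inequality.
Comparisons of $3$-Majority with the voter model appear in
\cite{BCEKMN17,CMRSS25}; Theorem~\ref{thm:slowest} is a comparison in
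expectation for a whole class of rules.

For synchronous $3$-Majority and $2$-Choices, the line of work
\cite{BCNPST17,BCEKMN17,GL18,SS25} gives worst-case bounds that are tight
up to logarithmic factors. D'Archivio \cite{DA26} identified the largest
share as the quantity that determines their consensus times from every
state, again up to logarithmic factors. We use the same quantity as our
basic scale. The leads in Theorem~\ref{thm:winner} for these two rules
match the synchronous ones in \cite{SS25,DA26}. Plurality of a growing
number of samples is analysed in \cite{DRSSV26}, and the $q$-voter model
comes from \cite{CMP09}. Regime (iii) is the classical neutral Moran
model \cite{Li75} and is included for completeness.

\subsection{Outline}
Section~\ref{sec:nondict} treats regimes (i) and (ii) together.
Section~\ref{sec:dict} treats dictators, and Section~\ref{sec:plane}
gives the exponentially slow example.

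\section{The non-dictator regimes}\label{sec:nondict}

The letters $c$ and $C$ denote positive constants that depend only on the
law of $F$ and may change from line to line.

\subsection{Structure of a pure rule}

The \emph{excess} of a tuple is its length minus the number of distinct
values in it.

\begin{lemma}[Overruling the default]\label{lem:structure}
Let $f$ be a pure rule with default $d$.
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item If $f(y)\ne y_d$, then $y$ has excess at least $m(f)-1$. Hence
$m(f)=\infty$ if and only if $f$ is a dictator.
\item If $f$ is not a dictator and all but one of the entries of $y$
equal $a$, then $f(y)=a$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $a=f(y)$. Keep one occurrence of each other value, choosing
coordinate $d$ for the value $y_d$, and change the remaining entries to
$a$. Neither the output nor the excess changes. The coordinates now
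holding $a$ overrule the default, and their number is the excess plus
one. Conversely, no set overrules a dictator.

(b) For each coordinate $i$ there is a $y$ with $f(y)\ne y_i$. For
$i\ne d$ take distinct entries, and for $i=d$ use the hypothesis. Change
all entries except the $i$th to $f(y)$, and apply neutrality.
\end{proof}

\subsection{The Poincar\'e inequality and fitness}

Let $\cF$ be an increasing family of subsets of a finite set $W$. Write
$\mu_q$ for the probability that $\cF$ contains a random set in which
each element is present independently with probability $q\in(0,1)$. The
Bernoulli Poincar\'e inequality states that
\begin{equation}\label{eq:poincare}
\mu_q(1-\mu_q)\le q(1-q)\,\frac{d\mu_q}{dq}.
\end{equation}
It is strict unless $\cF$ is empty, contains every set, or consists of
the sets containing one fixed element \cite[Section~2.1]{M26}.

\begin{lemma}[Intersecting families]\label{lem:family}
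Suppose that $\cF$ is increasing and never contains both a set and its
complement. Then
\[
D_\cF(q):=\frac{\mu_q}{q}-\frac{\mu_{1-q}}{1-q}\ge0
\qquad(\tfrac12\le q<1).
\]
If moreover $\cF$ is non-empty and contains no singleton, then
$D_\cF(q)\ge c_\cF(2q-1)$ for some $c_\cF>0$.
\end{lemma}

\begin{proof}
We may assume that $\cF$ is non-empty, and then $\emptyset\notin\cF$. Put
$u=\mu_q$ and $v=\mu_{1-q}$. We have $u\ge v$ and $u+v\le1$, so
$v(1-v)\le u(1-u)$. Combining this with the integral
of~\eqref{eq:poincare} from $1-q$ to $q$ gives
\[
\Bigl(\frac uv\Bigr)^2\ge\frac{u(1-v)}{v(1-u)}\ge\Bigl(\frac q{1-q}\Bigr)^2,
\]
which is the first claim. If $\cF$ has no singleton, the last inequality
is strict for $q>1/2$. The function $D_\cF$ is a polynomial with
$D_\cF(1/2)=0$ and $D_\cF(1)=1$. At $q=1/2$ we have
$\mu'>4\mu(1-\mu)\ge2\mu$, so $D_\cF'(1/2)=4(\mu'-2\mu)>0$. Thus
$D_\cF(q)/(2q-1)$ is continuous and positive on $[1/2,1]$.
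\end{proof}

Let $p_a=n_a/N$ and $p_*=\max_ap_a$. An opinion with $p_a=p_*$ is a
\emph{leader}. Let $Y_0,\dots,Y_r$ be independent with law $p$. For
$p_a>0$ put $g_a=\Pp(F(Y)=a)$, $\varphi_a=g_a/p_a$, and
\[
\beta_a=\Pp\bigl(Y_0\ne a,\ F(Y)=a\bigr),\qquad
\delta_a=\Pp\bigl(Y_0=a,\ F(Y)\ne a\bigr).
\]
These are the probabilities that $n_a$ rises and falls in one step, and
$\beta_a-\delta_a=p_a(\varphi_a-1)$. An extinct opinion never returns, so
sums over $a$ run over the opinions present.

\begin{proposition}[Fitness and rates]\label{prop:fitness}
Let $p_a\ge p_b>0$. Every rule satisfies $\varphi_a\ge\varphi_b$. If
$m<\infty$, there is a constant $c_0>0$ such that the following also hold.
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item $\varphi_a-\varphi_b\le Cp_*^{m-2}(p_a-p_b)$.
\item $\varphi_a-\varphi_b\ge cp_*^{m-2}(p_a-p_b)$ if $a$ is a leader.
\item $\beta_a+\delta_a\le Cp_a(\nu+p_*^{m-1})$.
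\item $\beta_a\ge c(1-p_*)p_a(\nu+p_a^{m-1})$ if $p_*\le c_0$ or
$p_a\ge p_*/4$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $a\ne b$, and put $w=p_a+p_b$ and $q=p_a/w$. Condition on $F$, on
the set $W=\{i:Y_i\in\{a,b\}\}$, and on the entries outside $W$. Let
$\cF$ consist of the sets $B\subseteq W$ such that the output is $a$ when
$B$ holds $a$ and $W\setminus B$ holds $b$. By monotonicity $\cF$ is
increasing. By neutrality the output is $b$ exactly when the set holding
$b$ lies in $\cF$. So Lemma~\ref{lem:family} applies, and
\begin{equation}\label{eq:pair}
\varphi_a-\varphi_b=\frac1w\,\E\bigl[D_\cF(q)\bigr]\ge0,
\qquad 2q-1=\frac{p_a-p_b}{w}.
\end{equation}

We will use the following count. If some of the $Y_i$ are revealed in any
fixed order, each repeats an earlier value with conditional probability
at most $rp_*$. Hence they have excess at least $e$ with probability at
most $Cp_*^e$, even given the first of them.

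(a) Only finitely many families occur, so $D_\cF(q)\le C(2q-1)$. Moreover
$D_\cF=0$ if $|W|\le1$, or if the default wins for every way of filling
$W$. In the remaining case $|W|=l\ge2$, and by
Lemma~\ref{lem:structure}(a) the entries outside $W$ have excess at least
$m-l$. This has probability at most
$C\sum_{l=2}^{r+1}w^lp_*^{(m-l)_+}\le Cw^2p_*^{m-2}$. Now
use~\eqref{eq:pair}.

(b) Fix $f$ with $\Pp(F=f)>0$ and $m(f)=m$, and an overruling set $B$ of
size $m$. Suppose $p_*\le c_0$, with $c_0$ small. With probability at
least $cw^m$ we have $F=f$, $W=B$, and distinct entries outside $B$. Then
$\cF=\{B\}$, because splitting $B$ between $a$ and $b$ lowers the excess
to $m-2$. Lemma~\ref{lem:family},~\eqref{eq:pair} and $w\ge p_*$ give the
claim. If $p_*>c_0$, use instead the event $F=f$, $W=I$, which has
probability at least $c$. On it $\cF$ contains $I$, and it contains no
singleton by Lemma~\ref{lem:structure}(b).

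(c) If $n_a$ changes, then some $Y_i$ equals $a$. In addition either
$d(F)\ne0$, or $Y$ has excess at least $m-1$.

(d) Let $p_*\le c_0$. If $\nu>0$, use the event that $d(F)\ne0$,
$Y_{d(F)}=a$ and all entries are distinct. If $\nu=0$, then $0\notin B$;
use the event that $F=f$, that $Y$ equals $a$ exactly on $B$, and that
the other entries are distinct. Finally, if $p_*>c_0$ and $p_a\ge p_*/4$,
use Lemma~\ref{lem:structure}(b) on the event that $F=f$, $Y_0\ne a$ and
$Y_1=\dots=Y_r=a$.
\end{proof}

Since $\sum_ap_a\varphi_a=1$ and $\varphi_a$ increases with $p_a$,
Chebyshev's association inequality gives, for every rule,
\begin{equation}\label{eq:cheb}
\sum_a(g_a-p_a)\,v(n_a)\ge0\qquad\text{whenever $v$ is non-decreasing.}
\end{equation}

\subsection{Notation for the estimates}

For the rest of this section $m<\infty$. Away from consensus a leader has
$\beta_a>0$, so $\E[T]<\infty$. Both sides of~\eqref{eq:main} are thus
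finite and positive, and we may assume throughout that $N$ is large.

We use two clocks. In \emph{real time} $t$ every agent updates at rate
one. The generator is denoted by $\cG$, and the consensus time $\tau$
satisfies $\E[T]=N\E[\tau]$. Put
\[
n_*=\max_an_a,\qquad R_a=\frac{n_a}{n_*},\qquad\gamma_a=1-R_a,\qquad
K=\frac N{n_*}=\sum_aR_a .
\]
\emph{Intrinsic time} $s$ is defined by $dt=K^{m-1}ds$, so its generator
is $\cL=K^{m-1}\cG$. In intrinsic time $n_a$ has drift $n_a\psi_a$, where
$\psi_a=K^{m-1}(\varphi_a-1)$. Proposition~\ref{prop:fitness} and
$\sum_ap_a\psi_a=0$ give
\begin{gather}
|\psi_a|\le C,\qquad|n_a\psi_a-n_b\psi_b|\le C|n_a-n_b|,\label{eq:lip}\\
\psi_a\ge0\quad\text{and}\quad\psi_a-\psi_b\ge c\gamma_b
\qquad\text{if $a$ is a leader.}\label{eq:lead}
\end{gather}
The relative size of the noise is
$\eps(K)=\sqrt{(K+\nu K^m)/N}$, so that
$n_*\eps(K)^2=1+\nu K^{m-1}\ge1$. In intrinsic time,
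\begin{align}
&n_a\text{ jumps at rate at most }Cn_an_*\eps(K)^2,\label{eq:rateup}\\
&n_a\text{ rises at rate at least }c(1-p_*)n_*^2\eps(K)^2
\quad\text{if }R_a\ge1/4.\label{eq:ratelow}
\end{align}
Write $\nb$ and $K_0$ for the initial values of $n_*$ and $K$, and put
$\eps_0=\eps(K_0)$ and $\Lambda=\log(L/K_0)$. The two definitions of $L$
are chosen so that in both regimes
\begin{equation}\label{eq:eps}
ce^{-m\Lambda}\le\eps_0^2\log N\le Ce^{-\Lambda}\qquad(K_0\le L).
\end{equation}
For $0<\alpha\le1$, let $\zeta_\alpha$ be the first intrinsic time at
which $K>(1+\alpha)K_0$. Before this time $\eps(K)\le C\eps_0$. If
$K_0\le L$, then $\nb\ge\log N$, so
$K(\zeta_\alpha)\le(1+2\alpha)K_0$ once $N$ is large in terms of
$\alpha$.

\subsection{Emergence of a large opinion}

\begin{proposition}[Reaching the scale $L$]\label{prop:emerge}
For every $A\ge1$ there is $C_A$ such that, for large $N$ and from every
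state, the expected real time until $K\le L/A$ is at most $C_AL^{m-1}$.
\end{proposition}

\begin{proof}
Put $Q=\lceil AN/L\rceil=o(N)$. By Proposition~\ref{prop:fitness}(d),
$N\beta_a\ge b(n_a)$ as long as $n_*<Q$, where $b(y)=cy$ if $\nu>0$ and
$b(y)=cy^mN^{1-m}$ if $\nu=0$.

\smallskip\noindent\emph{Comparison with independent chains.}
Let $Z$ be the chain on $\{0,\dots,Q\}$ that jumps up and down at rate
$b(y)$ each and is absorbed at both ends. Put $h_t(y)=\Pp_y(Z_t=Q)$, and
let $\Delta^2$ denote the second difference. For $0<y<Q$ we have
$b\,\Delta^2h_t=\partial_th_t\ge0$. Hence $h_t$ is convex and
non-decreasing, with $h_t(0)=0$ and $h_t(y)<1$ for $y<Q$. Define
\[
U_t(n)=\prod_a\bigl(1-h_t(n_a)\bigr),\quad
u_a=\frac{h_t(n_a+1)-h_t(n_a)}{1-h_t(n_a)},\quad
v_a=\frac{h_t(n_a)-h_t(n_a-1)}{1-h_t(n_a)}.
\]
Then $u_a\ge v_a\ge0$, and $v_a$ is a non-decreasing function of $n_a$.
When an agent moves from $a'$ to $a$, the product is multiplied by
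$(1-u_a)(1+v_{a'})\le1-u_a+v_{a'}$. For $n_*<Q$,~\eqref{eq:cheb}
therefore gives
\begin{align*}
\frac{\cG U_t}{U_t}
&\le-N\sum_a\beta_a(u_a-v_a)-N\sum_a(\beta_a-\delta_a)v_a\\
&\le-\sum_ab(n_a)(u_a-v_a)=\frac{\partial_tU_t}{U_t}.
\end{align*}
So $U_{t_0-t}(n(t))$, stopped when $n_*=Q$, is a supermartingale on
$[0,t_0]$. Since $h_{t_0}(y)\ge yh_{t_0}(1)$, we obtain
\[
\Pp(n_*<Q\text{ throughout }[0,t_0])\le U_{t_0}(n(0))
\le\exp\bigl(-Nh_{t_0}(1)\bigr).
\]
By the Markov property it now suffices to find $t_0=O_A(L^{m-1})$ with
$Nh_{t_0}(1)\ge1$.

\smallskip\noindent\emph{The case $\nu>0$.}
Until absorption, $Z$ is a critical linear birth-death process. Its law
at time $t$ is geometric, conditionally on survival \cite{Ke48}, and
\[
h_t(1)\ge\frac1{1+ct}\Bigl(\frac{ct}{1+ct}\Bigr)^{Q-1}
\ge\frac{e^{-Q/(ct)}}{1+ct}.
\]
Here $Q\le2AL^{m-1}\log N$. With $ct_0=4mAL^{m-1}$ we get
$Nh_{t_0}(1)\ge N^{1/(2m)}/(5mA)\ge1$.

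\smallskip\noindent\emph{The case $\nu=0$.}
Now $Q\le2A\log N$. Put $\lambda=\xi L^{1-m}\log N$ and
$t_0=2L^{m-1}/\xi$, with $\xi>0$ to be chosen. Define $\chi$ by
\[
\chi(0)=0,\quad\chi(1)=1,\quad\Delta^2\chi(y)=w_y\chi(y),\qquad
w_y=\frac\lambda{b(y)}=\frac\xi c\Bigl(\frac{\log N}y\Bigr)^m.
\]
Then $e^{-\lambda t}\chi(Z_t)$ is a martingale until absorption. So the
hitting time $\sigma\le\infty$ of $Q$ has
$\E_1[e^{-\lambda\sigma}]=1/\chi(Q)$, and
$h_{t_0}(1)\ge1/\chi(Q)-N^{-2}$. To bound $\chi$, put
$S_y=\chi(y+1)+8A(\chi(y+1)-\chi(y))$. The recursion gives
\begin{align*}
S_y&=\bigl(1+(1+8A)w_y\bigr)\chi(y)+(1+8A)\bigl(\chi(y)-\chi(y-1)\bigr)\\
&\le\Bigl(1+\frac1{8A}\Bigr)(1+9Aw_y)\,S_{y-1}.
\end{align*}
Moreover
\[
\sum_{y\ge1}\log(1+9Aw_y)\le(9A\xi/c)^{1/m}\,(\log N)
\int_0^\infty\log(1+x^{-m})\,dx .
\]
The integral is finite since $m\ge2$, so the right side is at most
$\frac14\log N$ for small $\xi=\xi(A)$. Thus
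$\chi(Q)\le S_{Q-1}\le9A\sqrt N$, and $Nh_{t_0}(1)\ge1$ for large $N$.
\end{proof}

\subsection{Estimates on the gaps}

All times in this subsection are intrinsic. We use Freedman's inequality
\cite{Fr75} in its continuous-time form \cite{vdG95}: a martingale started
at $0$, with jumps of size at most $1$ and predictable quadratic variation
at most $V$, reaches absolute value $x$ with probability at most
$2\exp(-x^2/(2V+2x))$.

\begin{lemma}[Fluctuations]\label{lem:fluct}
There is $s_0\in(0,1]$ such that the following hold when $A$ is large
enough and $K_0\le L/A$. Let $M_a$ be the martingale
$n_a(s)-n_a(0)-\int_0^sn_a\psi_a$, stopped when $K$ leaves
$[K_0/2,2K_0]$.
\begin{enumerate}[label=(\alph*),itemsep=2pt]
\item For $S,z>0$,
$\;\Pp\bigl(\sup_{s\le S}|M_a(s)|\ge z\nb\bigr)
\le2\exp\bigl(-cz^2/(\eps_0^2(S+z))\bigr)$.
\item Put $\eta=e^{-\Lambda/4}$. With probability at least $1-N^{-3}$,
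for all $a$ and all $s\le s_0$,
\[
|M_a(s)|\le\eta\nb,\qquad|n_a(s)-n_a(0)|\le(Cs+\eta)\nb\le\nb/4 .
\]
\item $\Pp(\zeta_\alpha\le S)\le C\eps_0^2S/\alpha^2$ for $S>0$ and
$0<\alpha\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is Freedman's inequality, by~\eqref{eq:rateup} and
$\nb\eps_0^2\ge1$. By~\eqref{eq:eps},
$\eta^2/\eps_0^2\ge c\sqrt A\log N$, so a union bound gives the first
estimate in (b). The second follows from $|\psi_a|\le C$ up to the
stopping time, and it shows that the stopping time exceeds $s_0$.

For (c), consider $(\nb-n_*)_+^2$. Replacing $n_*$ by the count of a
current leader leaves its present value unchanged and can only increase
its value after a jump. That count has non-negative drift, so
by~\eqref{eq:rateup}, $\cL(\nb-n_*)_+^2\le C\nb^2\eps_0^2$ before
$\zeta_\alpha$. At $\zeta_\alpha$ the function is at least
$(\alpha\nb/2)^2$, and optional stopping finishes the proof.
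\end{proof}

\begin{lemma}[Elimination of a trailing opinion]\label{lem:elim}
There are constants $c_1,C_1$ with the following property. Let
$\bar K\le L$, and let $\zeta$ be a stopping time before which
$K\le\bar K$. If $\gamma_b(0)>0$, then for all $s\ge0$,
\[
\E\bigl[R_b(s);\,s<\zeta\bigr]\le\frac{R_b(0)}{\gamma_b(0)}
\bigl(e^{-c_1s}+C_1\eps(\bar K)\bigr).
\]
\end{lemma}

\begin{proof}
Write $\eps=\eps(\bar K)$ and $W=R_b/\gamma_b=n_b/(n_*-n_b)$. Consider a
state with $K\le\bar K$ and $\gamma_b\ge C_2\eps$, where $C_2\ge4$. Let
$a$ be a leader and $G=n_a-n_b$. Then $G\ge C_2\eps n_*\ge4$. A jump that
changes $(n_a,n_b)$ by $(i,j)$ increases $W$ by at most
\[
\frac{n_b+j}{G+i-j}-\frac{n_b}G=\frac{jn_a-in_b}{G(G+i-j)}
\le\frac{jn_a-in_b}{G^2}+\frac{4|jn_a-in_b|}{G^3}.
\]
By~\eqref{eq:rateup}, the sum of $|jn_a-in_b|$ over all jumps, weighted
by their rates, is at most $Cn_a^2n_b\eps^2$. With~\eqref{eq:lead} this
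gives
\[
\cL W\le-\frac{n_an_b}{G^2}(\psi_a-\psi_b)+\frac{Cn_a^2n_b\eps^2}{G^3}
\le\Bigl(-c+\frac{C\eps^2}{\gamma_b^2}\Bigr)W\le-c_1W
\]
if $C_2$ is large. Let $\sigma$ be the first time at which
$\gamma_b<C_2\eps$. Then $e^{c_1s}W$ is a supermartingale up to
$\sigma\wedge\zeta$. By~\eqref{eq:eps} we have $C_2\eps\le1/2$ for large
$N$, so $W(\sigma)\ge1/(2C_2\eps)$ and
$\Pp(\sigma<\zeta)\le2C_2\eps W(0)$. Now use $R_b\le W$ on
$\{s<\sigma\wedge\zeta\}$ and $R_b\le1$ on $\{\sigma<\zeta\}$.
\end{proof}

The last lemma says nothing about exact ties, and the next one breaks
them. From now on $\vartheta=2^{-m}/6$.

\begin{lemma}[Breaking ties]\label{lem:split}
There are constants $s_1,c_2,c_3\in(0,1]$, and for every large enough
$u_0$ a number $c(u_0)>0$, such that the following holds for all $A$ and
$N$ that are large in terms of $u_0$. Suppose
$(1-\vartheta)^{-1}\le K_0\le L/A$, and put
\[
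u=u_0+c_2\log K_0,\qquad\omega=c_3\eps_0\sqrt u,
\]
\[
\cT=\{a:\gamma_a(0)\le\omega\},\qquad
\cS=\{a\in\cT:\gamma_a(s_1)\ge\omega\}.
\]
If $J:=|\cT|\ge\max(2,K_0/2)$, then $\E|\cS|\ge c(u_0)K_0$.
\end{lemma}

\begin{proof}
We choose $s_1\le s_0$ at the end. The constants appearing before that
point depend on neither $s_1$ nor $u_0$. For large $N$ we have
$u\le2\log N$, so
\begin{equation}\label{eq:small}
\omega^2\le\eps_0^2u\le C/A .
\end{equation}
In particular $\omega\le1/2$ and $J\le2K_0$. Put
$\sigma=\nb\eps_0\sqrt{s_1}$ and $q=\sqrt u/\sigma$. Since
$\sigma^2\ge s_1\nb\ge s_1A\log N$, we have $q\le1$ for large $A$.

Stop the process when some count has moved by more than $\vartheta\nb/2$.
For small $s_1$ and large $A$, Lemma~\ref{lem:fluct}(b) shows that this
happens by time $s_1$ with probability at most $N^{-3}$. Until then
$p_*\le1-\vartheta/2$ and $R_a\ge1/4$ for $a\in\cT$. By
\eqref{eq:rateup} and~\eqref{eq:ratelow}, each count in $\cT$ then jumps
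at rate at most $C\nb^2\eps_0^2$ and rises at rate at least
$c\nb^2\eps_0^2$.

\smallskip\noindent\emph{One opinion moves ahead of the average.}
For $a\in\cT$ put
\[
D_a=n_a-\frac1J\sum_{b\in\cT}n_b,\qquad
\widetilde M_a=M_a-\frac1J\sum_{b\in\cT}M_b .
\]
Let $\Delta_a$ be the change of $D_a$ in a jump, so $|\Delta_a|\le2$, and
let $\langle\cdot\rangle$ denote a sum over all possible jumps weighted
by their rates. The processes
\[
E_a(s)=\exp\Bigl(q\widetilde M_a(s)
-\int_0^s\bigl\langle e^{q\Delta_a}-1-q\Delta_a\bigr\rangle\Bigr)
\]
are martingales of mean one. The product $E_aE_b$ is a positive
martingale of mean one multiplied by
$\exp\int_0^s\langle(e^{q\Delta_a}-1)(e^{q\Delta_b}-1)\rangle$. For $a=b$
and $s\le s_1$, the integral is at most $Cq^2\sigma^2=Cu$.

For $a\ne b$ it is at most $Cu/J$. Indeed, a jump that changes both $n_a$
and $n_b$ contributes negatively. A jump that changes just one of them
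has $|\Delta_a\Delta_b|\le2/J$. The remaining jumps that matter have
$|\Delta_a\Delta_b|\le J^{-2}$ and total rate at most $CJ\nb^2\eps_0^2$.

Thus $Z=\sum_{a\in\cT}E_a(s_1)$ has mean $J$, and for small $c_2$,
\[
\E[Z^2]\le J^2e^{Cu/J}+Je^{Cu}\le e^{C'u_0}J^2 .
\]
By the Paley--Zygmund inequality, some $a$ has $E_a(s_1)\ge1/2$ with
probability at least $e^{-C_3u_0}$. A rise of $n_a$ has $\Delta_a\ge1/2$,
so the integral in $E_a(s_1)$ is at least $cu$ unless the process was
stopped. For large $u_0$ we then have
\begin{equation}\label{eq:lucky}
\max_{a\in\cT}\widetilde M_a(s_1)\ge\frac{cu-\log2}q\ge c_4\sigma\sqrt u,
\end{equation}
where we may take $c_4\le1$.

\smallskip\noindent\emph{Many opinions are left behind.}
Apply Lemma~\ref{lem:fluct}(a) with $z=C_4\eps_0\sqrt{s_1u}$, which is at
most $s_1$ for large $A$ by~\eqref{eq:small}. The bound
\begin{equation}\label{eq:allM}
\max_{a\in\cT}\sup_{s\le s_1}|M_a(s)|\le C_4\sigma\sqrt u
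\end{equation}
fails with probability at most $4K_0e^{-cC_4^2u}\le e^{-C_3u_0}/4$, if
$C_4$ is a large constant. So with probability at least $e^{-C_3u_0}/2$,
the process is not stopped and both~\eqref{eq:lucky} and~\eqref{eq:allM}
hold. We work on this event.

Set $c_3=c_4\sqrt{s_1}/8$, so that
$|D_a(0)|\le\omega\nb=c_4\sigma\sqrt u/8$. By~\eqref{eq:lip} the drift of
$D_a$ is at most $C\max_{b\in\cT}|D_b|$ in absolute value. Gronwall's
inequality gives $\max_b|D_b|\le C_5\sigma\sqrt u$ on $[0,s_1]$. Hence
\[
\max_aD_a(s_1)\ge\bigl(\tfrac78c_4-CC_5s_1\bigr)\sigma\sqrt u
\ge\tfrac12c_4\sigma\sqrt u
\]
for small $s_1$, which we now fix. The numbers $D_b(s_1)$ sum to zero and
are at least $-C_5\sigma\sqrt u$. So at least $cJ$ of them are at most
$c_4\sigma\sqrt u/4$. Each such $b$ has
$n_*-n_b\ge2\omega\nb\ge\omega n_*$ at time $s_1$, and so lies in $\cS$.
\end{proof}

\subsection{The upper bound}

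\begin{lemma}[Contraction]\label{lem:contract}
There are constants $A\ge3$, $c_5>0$ and $C$ such that the following
holds for each $\alpha\in(0,1]$ and all $N\ge N_0(\alpha)$. For every
state with $(1-\vartheta)^{-1}\le K_0\le L/A$ there is an intrinsic time
$S\le C\Lambda$ with
\[
\E\bigl[K(S\wedge\zeta_\alpha)\bigr]\le(1-c_5)K_0 .
\]
\end{lemma}

\begin{proof}
Use the notation of Lemma~\ref{lem:split}. Choose $u_0$ so large that
$C_1\eps(2K_0)\le\omega/4$, and put $S=s_1+c_1^{-1}\log(4/\omega)$. If
$K_0\ge\sqrt L$, then $u\ge c\log N$, and $\omega^2\ge ce^{-m\Lambda}$
by~\eqref{eq:eps}. Otherwise $\Lambda\ge c\log N$ and $\omega^2\ge c/N$.
In both cases $S\le C\Lambda$.

Let $P$ be the total initial share of the opinions outside $\cT$. Then
$(1-P)K_0\le J\le(1-P+2\omega)K_0$. By Lemma~\ref{lem:elim}, each
$b\notin\cT$ has $\E[R_b(S);S<\zeta_\alpha]\le R_b(0)/2$. The same lemma,
applied at time $s_1$, bounds the corresponding conditional expectation
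by $1/2$ for $b\in\cS$. For the other opinions use $R_b\le1$. Summing
gives
\[
\E\bigl[K(S);\,S<\zeta_\alpha\bigr]
\le\Bigl(1-\frac P2+2\omega\Bigr)K_0-\frac12\E|\cS| .
\]
If $P<\vartheta/2$, then $J>1$ and $J\ge K_0/2$, so
Lemma~\ref{lem:split} applies. In either case the right side is at most
$(1-3c_5+2\omega)K_0$, where $3c_5=\min(\vartheta/4,c(u_0)/2)$.
By~\eqref{eq:small} we can choose $A$ so that $2\omega\le c_5$. Finally,
Lemma~\ref{lem:fluct}(c) and~\eqref{eq:eps} give
$\Pp(\zeta_\alpha\le S)\le C/(\alpha^2\log N)$. As
$K(\zeta_\alpha)\le3K_0$, this event contributes at most $c_5K_0$ for
large $N$.
\end{proof}

Fix this $A$ from now on. Define $\Phi(K)=K^{m-1}\log(e^2L/K)$ for
$1\le K\le L/A$, and $\Phi(K)=\Phi(L/A)$ for larger $K$. On $[1,L/A]$ the
logarithmic derivative $K\Phi'/\Phi$ lies between $1/2$ and $m$.

\begin{proposition}[Bound by the largest share]\label{prop:crude}
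From every state, $\E[\tau]\le C\Phi(K_0)$.
\end{proposition}

\begin{proof}
Give a state the value $\Phi(K)$, except that consensus has value $0$. We
run the process in stages, and $K_0$ refers to the start of the current
stage. Each stage will last expected real time at most $C\Phi(K_0)$ and
end with expected value at most $(1-c)\Phi(K_0)$. Since the value is at
least $1$ away from consensus, the number of stages is then almost surely
finite, and summing a geometric series proves the claim.

\emph{If $K_0>L/A$,} run until $K\le L/(2A)$.
Proposition~\ref{prop:emerge} bounds the duration, and the value is
multiplied by at most $2^{-1/2}$.

\emph{If $(1-\vartheta)^{-1}\le K_0\le L/A$,} run until the time
$S\wedge\zeta_\alpha$ of Lemma~\ref{lem:contract}. This takes real time
at most $(2K_0)^{m-1}S\le C\Phi(K_0)$. At the end $K\le(1+2\alpha)K_0$, so
\[
\frac{\Phi(K)}{\Phi(K_0)}\le\frac12\Bigl(1+\frac K{K_0}\Bigr)
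+(1+2\alpha)^m-1 .
\]
For a small constant $\alpha$ the expectation is at most $1-c_5/4$.

\emph{If $1<K_0<(1-\vartheta)^{-1}$,} put $y=N-n_*$, and run until the
first real time $\sigma$ at which $y=0$ or $y\ge N/3$. The leader $a$
does not change before $\sigma$. By Proposition~\ref{prop:fitness}(b),
$\cG y=-n_a\sum_bp_b(\varphi_a-\varphi_b)\le-cy$. Hence
$\Pp(\sigma>t)\le y(0)e^{-ct}$, and
\begin{equation}\label{eq:end}
\E[\sigma]\le C\bigl(1+\log y(0)\bigr),\qquad
\Pp\bigl(y(\sigma)>0\bigr)\le3y(0)/N .
\end{equation}
So $\E[\sigma]\le C\log N\le C\Phi(K_0)$. At the end $K\le2$, so the
expected value is at most $3\vartheta2^m\Phi(K_0)=\Phi(K_0)/2$.
\end{proof}

Write $\Sigma=\sum_{2\le j\le2\kappa}j^{m-2}\ell_j$ for the middle term
of~\eqref{eq:main}.

\begin{proof}[Proof of the upper bound in~\eqref{eq:main}]
If $K_0>L/A$, then $\Phi(K_0)\le C\kappa^{m-1}$ and we are done. If
$N-n_1\le\sqrt N$, then~\eqref{eq:end} and Proposition~\ref{prop:crude}
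give
\[
\E[\tau]\le C\bigl(1+\log(N-n_1)\bigr)+CN^{-1/2}\log N,
\]
which also suffices. It remains to show that
$\E[\tau]\le C(K_0^{m-1}+\Sigma+\log N)$ when $K_0=\kappa\le L/A$.

Put $S=\Lambda/(2c_1)$. For $s\le S$ let
\[
J(s)=\#\bigl\{j:\gamma_j(0)\le\tfrac12e^{-c_1s/2}\bigr\},\qquad
\rho(s)=\sum_{j>J(s)}R_j(s).
\]
Then $1\le J(s)\le2K_0$ and $K(s)\le J(s)+\rho(s)$. By~\eqref{eq:eps},
$\eps(2K_0)\le Ce^{-c_1S}$, so Lemma~\ref{lem:elim} gives
$\E[\rho(s);s<\zeta_1]\le CK_0e^{-c_1s/2}$. Since $\rho\le2K_0$ before
$\zeta_1$,
\begin{equation}\label{eq:Kmoment}
\E\bigl[K(s)^{m-1};\,s<\zeta_1\bigr]
\le CJ(s)^{m-1}+CK_0^{m-1}e^{-c_1s/2}\qquad(s\le S).
\end{equation}
Let $\mathcal I=\int_0^SJ(s)^{m-1}ds$. By~\eqref{eq:Kmoment}, the
expected real time up to $S\wedge\zeta_1$ is at most
$C(\mathcal I+K_0^{m-1})$.

For the remaining time we use Proposition~\ref{prop:crude}. For
$K\le3K_0$ we have $\Phi(K)\le\Lambda K^{m-1}+CK_0^{m-1}$. So
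\eqref{eq:Kmoment} and Lemma~\ref{lem:fluct}(c) give
\[
\E\bigl[\Phi(K(S\wedge\zeta_1))\bigr]\le C\Lambda J(S)^{m-1}
+CK_0^{m-1}\bigl(1+\Lambda e^{-\Lambda/4}+\Lambda^2\eps_0^2\bigr).
\]
This too is at most $C(\mathcal I+K_0^{m-1})$, by~\eqref{eq:eps} and
because $J$ is non-increasing.

Finally, $J^{m-1}\le1+(m-1)\sum_{j=2}^Jj^{m-2}$, and the set of $s\le S$
with $J(s)\ge j$ has length at most $C\ell_j$. Hence
$\mathcal I\le C(\log N+\Sigma)$.
\end{proof}

\subsection{The lower bound}

\begin{proof}[Proof of the lower bound in~\eqref{eq:main}]
We treat the three terms separately.

\smallskip\noindent\emph{The last term.}
Assign the opinions one at a time to the smaller of two groups. Each
group ends up with at least $k=\lceil(N-n_1)/2\rceil$ initial supporters.
Before consensus, all supporters of one of the groups must update. With
probability at least $(1-e^{-1/e})^2$, each group has a supporter who has
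not updated by real time $1+\log k$. So
$\E[\tau]\ge c(1+\log(N-n_1))$.

\smallskip\noindent\emph{The first term.}
By the previous bound we may assume $\kappa>4$. Wait until $K\le L/A$.
The value $K'$ of $K$ at that moment exceeds $4$ and is at least
$\kappa/(2A)$. By Lemma~\ref{lem:fluct}(b), with probability at least
$1/2$ we have $K\ge K'/2>1$ for a further intrinsic time $s_0$. Hence
$\E[\tau]\ge c\kappa^{m-1}$.

\smallskip\noindent\emph{The middle term.}
If $K_0>L/(2A)$, then $\Sigma\le C\kappa^{m-1}$ and there is nothing to
prove. Otherwise cover $[0,\Lambda]$ by intrinsic intervals of length
$s_0$. By Lemma~\ref{lem:fluct}, with probability at least $1/2$ we have
$\zeta_1>\Lambda$ and the event of part (b) holds on each interval, for
the process restarted there. We work on this event, and put
$\eta'=(2K_0/L)^{1/4}$.

Consider one interval and measure time from its start, where $n_*=n'$,
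say. On it all the martingales are bounded by $\eta'n'$, and
$\eta'n'\ge1$. Let $G=n_a-n_b$. Starting from the last time at which $G$
became positive, or from time $0$, and using~\eqref{eq:lip}, we find
\[
G(s)_+\le G(0)_++2+4\eta'n'+C\int_0^sG_+ .
\]
Apply Gronwall's inequality and maximise over $a$. Throughout the
interval, $\gamma_b+\eta'$ is at most a constant times its starting
value. Iterating over the intervals, and setting $\ell_1=\Lambda$, we get
\[
\gamma_j(s)\le Ce^{Cs}\bigl(\gamma_j(0)+\eta'\bigr)\le C'e^{Cs-\ell_j/4}
\qquad(s\le\Lambda).
\]
The $\ell_j$ are non-increasing in $j$. So for $s\le c\ell_j-C$, each of
the opinions $1,\dots,j$ has at least $n_*/2$ supporters. If $j\ge2$,
consensus has then not been reached, and $K\ge j/2$. Since
$J^{m-1}\ge\sum_{j=2}^Jj^{m-2}$, it follows that
\[
\tau\ge2^{1-m}\sum_{2\le j\le2\kappa}j^{m-2}(c\ell_j-C)_+ .
\]
Thus $\E[\tau]\ge c\Sigma-C\kappa^{m-1}$. Together with
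$\E[\tau]\ge c\kappa^{m-1}$, this gives $\E[\tau]\ge c\Sigma$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:worst}]
With at most $k$ opinions $K_0\le k$, so Proposition~\ref{prop:crude}
gives the upper bound. For the lower bound take $k$ counts that differ by
at most one, so that $k/2\le K_0\le k$. If $k>L$, the first term
of~\eqref{eq:main} suffices. If $k\le L$, then
$n_1/(n_1-n_j)\ge N/K_0\ge L/K_0$ for $2\le j\le k$. Hence
$\ell_j\ge\log(L/k)$ for these $j$, and the first two terms suffice.
\end{proof}

\subsection{The winner}

\begin{theorem}[The plurality wins]\label{thm:winner}
For every rule with $m<\infty$ there is $C_*$ such that, if initially
\[
n_1-n_2\ge C_*\sqrt{n_1\bigl(1+\nu(N/n_1)^{m-1}\bigr)\log N},
\]
then opinion $1$ wins with probability at least $1-1/N$.
\end{theorem}

\begin{proof}
With $\gamma=1-n_2(0)/\nb$, the hypothesis reads
$\gamma\ge C_*\eps_0\sqrt{\log N}$. For large $C_*$ it forces $\eps_0$ to
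be small and $\nb\ge\eps_0^{-2}$ to be large. Put
$\theta=c'\gamma/\eps_0^2\le\nb$, with $c'$ a small constant. Stop when
$n_1<\nb/2$, or when $n_b/n_1>1-\gamma/2$ for some $b\ne1$. If we never
stop, opinion $1$ wins.

Before stopping, consider $R=n_b/n_1$. A jump $(i,j)$ of $(n_1,n_b)$
changes it by $(jn_1-in_b)/(n_1(n_1+i))$, which is $O(1/\nb)$. By
\eqref{eq:lead} and~\eqref{eq:rateup}, as in Lemma~\ref{lem:elim}, its
drift is at most $R(-c\gamma+C\eps_0^2)$ and its variance rate is at most
$CR\eps_0^2$. So $e^{\theta R}$ is a supermartingale when $c'$ is small
and $C_*$ is large.

Next, $n_1$ has drift
$n_1\sum_bp_b(\psi_1-\psi_b)\ge c(1-p_1)n_1\gamma$. Its jump rate is at
most $C(1-p_1)n_1\nb\eps_0^2$. For $p_1\le1/2$ this follows
from~\eqref{eq:rateup}, and for $p_1>1/2$ from
$\beta_1+\delta_1\le(r+1)(1-p_1)$. So $e^{-\theta n_1/\nb}$ is a
supermartingale too. By optional stopping and a union bound, we stop with
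probability at most $Ne^{-\theta\gamma/2}\le N^{1-c'C_*^2/2}\le1/N$.
\end{proof}

\section{The dictator case}\label{sec:dict}

Put $v(y)=N(N-y)(H_N-H_{N-y})$ and $V(n)=\sum_av(n_a)$. The second
difference of $zH_z$ is $1/z$, so
\[
v(0)=v(N)=0,\qquad\Delta^2v(y)=-\frac N{N-y}\quad(0<y<N).
\]
Thus $v$ is concave and non-negative, $V$ vanishes at consensus, and
$V\le Nv(1)=N(N-1)$. Write $\Delta^+v(y)=v(y+1)-v(y)$ and
$\Delta^-v(y)=v(y)-v(y-1)$. Away from consensus, the expected change of
$V$ in one step is
\begin{equation}\label{eq:dV}
\sum_a\bigl(\beta_a\Delta^+v(n_a)-\delta_a\Delta^-v(n_a)\bigr).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
By Lemma~\ref{lem:structure}, $F$ is almost surely a dictator, so
$\beta_a=\delta_a=\nu p_a(1-p_a)$. Then~\eqref{eq:dV} equals
$-\nu\sum_ap_a=-\nu$. For $\nu>0$, optional stopping gives
$\E[T]=V(n)/\nu$.
\end{proof}

\begin{theorem}[The dictator is slowest]\label{thm:slowest}
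Let $F$ be a rule, with any number of samples, that does not depend on
coordinate $0$. From every initial state $n$ we have $\E[T]\le V(n)$,
which is the expected consensus time of the voter model from $n$. In
particular $\E[T]\le N(N-1)$.
\end{theorem}

\begin{proof}
Here $\beta_a=(1-p_a)g_a$ and $\delta_a=p_a(1-g_a)$, so~\eqref{eq:dV}
equals
\[
-1+\sum_a(g_a-p_a)\bigl[(1-p_a)\Delta^+v(n_a)+p_a\Delta^-v(n_a)\bigr].
\]
The bracket lies between $\Delta^+v(n_a)$ and $\Delta^-v(n_a)$. By
concavity it is therefore a non-increasing function of $n_a$, and the sum
is non-positive by~\eqref{eq:cheb}. So $V$ decreases by at least $1$ per
step in expectation until consensus.
\end{proof}

\section{A monotone rule with exponential consensus time}\label{sec:plane}

On two opinions, every non-constant deterministic monotone rule that uses
only the samples reaches consensus in $O(N^2)$ expected steps, whether or
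not it is neutral \cite{M26}. This fails with more opinions.

The set $S=\{0,1,3,9\}$ represents each non-zero element of
$\mathbb Z_{13}$ exactly once as a difference. Its translates are the
lines of a projective plane. Define $f(x,x)=x$, and for $x\ne y$ let
$f(x,y)$ be the unique point of $(x+S)\cap(y+S)$. Note that $f(x,y)$ may
differ from both $x$ and $y$.

\begin{proposition}\label{prop:plane}
The map $f$ is monotone, symmetric in its arguments, and commutes with
translations of $\mathbb Z_{13}$. Suppose that each updating agent adopts
$f$ of two samples. There are $\rho,c>0$ such that $\E[T]\ge e^{cN}$ for
large $N$, from every state whose shares are within Euclidean distance
$\rho/2$ of uniform.
\end{proposition}

\begin{proof}
The symmetries are clear. If $f(x,y)=a$, then $a$ lies on each of $x+S$,
$y+S$ and $a+S$. So $f(a,y)=f(x,a)=f(a,a)=a$, and $f$ is monotone. The
output probabilities are
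\[
g_a(p)=\Bigl(\sum_{s\in S}p_{a-s}\Bigr)^2
-\sum_{s\in S\setminus\{0\}}p_{a-s}^2 .
\]
The uniform vector $\pi$ is a fixed point of $g$. The Jacobian there is
$(2\,\mathrm{Id}+6\Gamma)/13$, where $\Gamma$ is the incidence matrix of
the plane. Since
$\Gamma^{\mathsf T}\Gamma=3\,\mathrm{Id}+\mathbf 1\mathbf 1^{\mathsf T}$,
the Jacobian has norm at most $(2+6\sqrt3)/13<1$ on vectors with zero
sum. Hence $(p-\pi)\cdot(g(p)-p)\le-c|p-\pi|^2$ for $|p-\pi|\le\rho$,
with $\rho$ small.

In this ball, one step changes $|p-\pi|^2$ by $O(1/N)$, with mean at most
$-c|p-\pi|^2/N+O(N^{-2})$. For a small constant $\lambda$, the function
$\exp(\lambda N|p-\pi|^2)$ therefore has non-positive drift when
$\rho/2\le|p-\pi|\le\rho$. Its drift is at most $Ce^{\lambda N\rho^2/4}$
when $|p-\pi|<\rho/2$. Let $\sigma\le T$ be the exit time from the ball.
Either $\E[\sigma]=\infty$, or optional stopping gives
$e^{\lambda N\rho^2}\le Ce^{\lambda N\rho^2/4}(1+\E[\sigma])$.
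\end{proof}

\end{document}
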